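\documentclass[10pt,leqno,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Nb}{\mathbf N}
\newcommand{\af}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}

\title{Global solutions of a strongly coupled wave-Klein-Gordon system in two spatial dimensions: data with an arbitrarily small weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

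\begin{document}
\maketitle

\begin{abstract}
Y.~Ma proved global existence for a prototype of strongly coupled wave-Klein-Gordon systems in $\RR^{2+1}$, for small data supported in the unit disc. We replace the support condition by smallness of seven translation and rotation derivatives in the energy space with weight $\jb x^\delta$, for any $\delta>0$. We also allow arbitrary quadratic self-interactions in the Klein-Gordon equation. The Klein-Gordon component scatters, and the wave component converges to a function of $x/t$. The range $\delta>0$ is optimal: for $\delta=0$ there are arbitrarily small radial data that blow up. If the rotations are omitted, blow-up occurs for every $\delta<1/4$.
\end{abstract}

\section{Introduction}
\subsection{The model problem}
Let $\Box=\del_t^2-\Delta$ and $Q_0(f,g)=\del_tf\del_tg-\nabla f\cdot\nabla g$. We consider, for real functions on $\RR^{2+1}$,
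\begin{equation}\label{main}
\left\{\aligned
&\Box u=aQ_0(u,u)+A+B_0,\\
&\Box v+v=bQ_0(u,u)+B_1,
\endaligned\right.
\qquad A=A_3^{\alpha\beta}\del_\alpha u\del_\beta v+A_4^\alpha v\del_\alpha u .
\end{equation}
The coefficients are constant, $A_3$ is a null form (not necessarily symmetric), and $B_0,B_1$ are arbitrary quadratic forms in $(v,\del v)$. A symmetric null form is a multiple of $Q_0$. Hence for $B_1=0$ this is exactly the system of Ma \cite{Ma}, with the mass scaled to one. The coupling is called strong because of $B_0$, which has neither a null nor a divergence structure.

\subsection{Compact support v.s. slow decay}
Theorem 1.1 of \cite{Ma} gives global solutions for small data in $H^{15}\times H^{14}$ supported in the unit disc. For the wave equation $\Box u=v^2$, Dong and Wyatt \cite{DW} removed the null condition in the Klein-Gordon equation, again for compactly supported data. Their system is not contained in \eqref{main}.

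The results known to us without compact support use further structure in the coupling. Couplings in divergence form were treated by Duan and Ma \cite{DM}, and Cheng \cite{Ch} removed their support condition, with weights of order twelve or more. See \cite{DGL} for the Klein-Gordon-Zakharov system. Null couplings were treated by Stingo \cite{St}, Dong, Ma and Yuan \cite{DMY} and Zhang \cite{Zh}, and almost globally, with weights of order two, by Ifrim and Stingo \cite{IS}.

We ask how much decay \eqref{main} really needs. Under angular regularity the answer is any power beyond square integrability. No Lorentz boost of such data need have finite energy. The Klein-Gordon component may decay only like a small power of $t$, and then $\|B_0\|_{L^2}$ is almost a full power of $t$ away from being integrable.

\subsection{Terms with a margin v.s. critical terms}
On an interval $t\sim T$ we compare the solution with the one whose data are cut off at radius $T^\gamma$, with $\gamma$ small. The difference gains a small power of $T$. To use so small a margin, we prove bilinear estimates that lose an arbitrarily small power of $T$. They hold in Fourier restriction spaces (see \cite{Bo,KS}), modified so that the plane $\tau=0$ counts as a third characteristic surface at low frequency. This accommodates the nearly static field generated by $B_0$. Angular regularity of one factor reduces the estimates to one space dimension.

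The truncated solution has no margin, since $u$ does not decay inside the light cone. We show instead that $v$ and the dilation difference $u(t,x)-u(t/2,x/2)$ are sums of localized free waves of summable size. This bounds the growth of the linearized flow by a small power of $t$, which in turn justifies the comparison.

Several ingredients are classical: Nirenberg's exponential substitution, normal forms \cite{Sh}, the ODE along rays \cite{Kl}, and the use of angular regularity in place of decay \cite{Ste}. Modified restriction spaces are combined with angular regularity, for a Schr\"odinger equation, in \cite{HKO}. Proposition \ref{linear} is a discrete form of Alinhac's ghost weight \cite{Al}, on dyadic regions like those of \cite{IS}. The pointwise inequalities of Section \ref{sec-decay} are those of the hyperboloidal method as in \cite{Ma}. Homogeneous interior asymptotics were obtained in three dimensions by Chen and Lindblad \cite{CL}.

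\subsection{Statement of the main results and plan of the article}
Write $w=(u,v)$ and $\Omega=x_1\del_2-x_2\del_1$.

\begin{theorem}\label{thm1}
For every $\delta>0$ there are $\vep_0,c,C>0$ with the following property. Suppose that the data $(w,\del_tw)|_{t=2}=(w_0,w_1)$ satisfy
\begin{equation}\label{data}
\sum_{|\alpha|+k\le7}\big\|\jb x^\delta\del_x^\alpha\Omega^k(w_0,\nabla w_0,w_1)\big\|_{L^2(\RR^2)}\le\vep\le\vep_0 .
\end{equation}
Then \eqref{main} has a unique global solution in $C([2,\infty);H^8)\cap C^1([2,\infty);H^7)$, and
\[
|u|\le C\vep,\qquad |\del u|+|v|+|\del v|\le C\vep t^{-c}.
\]
Moreover there are a bounded continuous function $\mathcal U$ and a free Klein-Gordon solution $v_+$ such that
\[
\sup_x|u(t,x)-\mathcal U(x/t)|+\|(v-v_+)(t)\|_{H^7}+\|\del_t(v-v_+)(t)\|_{H^6}\le C\vep t^{-c}.
\]
\end{theorem}

For data in the unit disc, \eqref{data} is smallness in $H^8\times H^7$. So Theorem \ref{thm1} contains the existence statement of \cite[Theorem 1.1]{Ma}. The faster decay rates obtained there fail under \eqref{data} already for the linear equations, when $\delta$ is small.

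\begin{theorem}\label{thm2}
Let $k\ge8$.

{\rm(i)} Let $\mathsf w(r)=o(\sqrt{\log r})$ as $r\to\infty$. The system
\[
\Box u=Q_0(u,u)+v^2,\qquad \Box v+v=Q_0(u,u)
\]
has radial $C_c^\infty$ data, with $\sum_{|\alpha|\le k}\|\mathsf w(|x|)\del_x^\alpha(w_0,w_1)\|_{L^2}$ arbitrarily small, whose solution is not global.

{\rm(ii)} Let $0\le\delta<1/4$. The system
\[
\Box u=Q_0(u,u)+v\del_tu,\qquad \Box v+v=0
\]
has Schwartz data, with $\|\jb x^\delta(w_0,w_1)\|_{H^k}$ arbitrarily small, whose solution is not global.
\end{theorem}

Thus neither the weight nor the rotations can be dropped from Theorem \ref{thm1}. We do not decide the case of weights between $\sqrt{\log r}$ and all powers of $r$, nor the optimal $\delta$ without rotations. The number seven is not optimized.

Sections \ref{sec-spaces}--\ref{sec-free} contain the linear and bilinear tools. Sections \ref{sec-boot}--\ref{sec-end} prove Theorem \ref{thm1} by a bootstrap argument. Section \ref{sec-blow} proves Theorem \ref{thm2}.

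\section{Basic facts and function spaces}\label{sec-spaces}
\subsection{Vector fields and conventions}
Put $r=|x|$, $q=t-r$, $s=\sqrt{t^2-r^2}$, $L_a=x_a\del_t+t\del_a$ and $\bar\del_a=\del_a+(x_a/r)\del_t$. The letter $Z$ denotes one of $\del_0,\del_1,\del_2,\Omega$, and $\Gamma$ denotes a $Z$ or an $L_a$. The $q$-axis is divided into
\[
I_0=[-1,1),\qquad I_j=[2^{j-1},2^j),\qquad I_{-j}=[-2^j,-2^{j-1})\qquad(j\ge1).
\]
In a pair $W=(U,V)$ the first component has mass $m=0$ and the second has mass $m=1$. A scalar of given mass is identified with the corresponding pair. Let $P=\mathrm{diag}(\Box,\Box+1)$, let $P^{-1}$ be the forward solution operator, and let $DW=(\del U,\del V,V)$. For a free solution put $\Ec_k(W)=\sum_{|I|\le k}\|DZ^IW(t)\|_{L^2}$.

Let $\mathfrak B$ be the finite dimensional space of bilinear maps $\Bb(w,W)$ whose two components are linear combinations of, respectively,
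\[
Q_0(u,U),\ Q(u,V),\ V\del u,\ Q(v,U),\ v\del U,\ \del^{\le1}v\,\del^{\le1}V
\qquad\text{and}\qquad Q_0(u,U),\ \del^{\le1}v\,\del^{\le1}V .
\]
Here $Q$ is $Q_0$ or $Q_{\alpha\beta}(f,g)=\del_\alpha f\del_\beta g-\del_\beta f\del_\alpha g$. The system is $Pw=\Nb(w,w)$ with $\Nb\in\mathfrak B$ symmetric. The space $\mathfrak B$ is stable under exchange of the arguments, and $\Gamma\Bb(w,W)-\Bb(\Gamma w,W)-\Bb(w,\Gamma W)$ is again in $\mathfrak B$.

The letters $T,S,R,K,N$ denote dyadic numbers $\ge1$. We fix a smooth $\chi$ supported in $[1/2,2]$ such that the functions $\chi_T=\chi(t/T)$ sum to $1$ for $t\ge1$. We may assume $\delta\le1$. A small parameter $\eta\in(0,1/6]$ is fixed in \eqref{param}. Implicit constants may depend on the system, $\delta$ and $\eta$, but \emph{a constant $C$ in an exponent is absolute}. Only finitely many such exponents occur, and we always assume $C\eta\le1/2$.

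\subsection{The spaces $X_T$ and $Y_T$}
For a space-time frequency $\zeta=(\tau,\xi)$ and a mass $m$, set $\rho=|\xi|$, $\omega=\sqrt{m^2+\rho^2}$ and
\[
n=|\tau|+\omega+T^{-1},\qquad d=\big||\tau|-\omega\big|+T^{-1},\qquad
h=\begin{cases}\min(d,\ |\tau|+\rho^2+T^{-1}),&m=0,\\ d,&m=1.\end{cases}
\]
The same letters denote the associated Fourier multipliers. Define
\[
\|W\|_{X_T}=\|nh^{1/2}(Th)^\eta\widehat W\|_{L^2(\RR^3)},\qquad
\|F\|_{Y_T}=\|d^{-1}h^{1/2}(Th)^\eta\widehat F\|_{L^2(\RR^3)} .
\]
Comparable values of $T$ give equivalent norms. The weights $n,d,h$ are $1$-Lipschitz in $\tau$ and at least $1/T$. Hence multiplication by $\varphi(t/T)$, with $\varphi$ Schwartz, is bounded on both spaces. Since $T^{-1}\le h\le d\le n$,
\begin{equation}\label{elem}
\|nW\|_{L^2}\ls T^{1/2}\|W\|_{X_T},\qquad \|F\|_{Y_T}\ls T^{1/2}\|F\|_{L^2},\qquad
\|PW\|_{Y_T}\le\|W\|_{X_T}\ls T^\eta\|W\|_{H^2(\RR^3)} .
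\end{equation}
Since $\int h^{-1}(Th)^{-2\eta}d\tau\ls1$, the Cauchy-Schwarz inequality gives, for each $n_0$,
\begin{equation}\label{sup}
\|\widehat W\|_{L^1(n\sim n_0)}\ls\|W\|_{X_T},\qquad\text{and so}\qquad\|W\|_{L^\infty}\ls\|(Tn)^{4\eta}W\|_{X_T}.
\end{equation}
Let $\Dc_\lambda F=\lambda^{-2}F(\cdot/\lambda)$, the dilation acting on $(t,x)$. For $m=0$ and $\lambda\ge1$, a change of variables gives
\begin{equation}\label{dil}
\|U(\cdot/\lambda)\|_{X_{\lambda T}}\le\|U\|_{X_T},\qquad\|\Dc_\lambda F\|_{Y_{\lambda T}}\le\|F\|_{Y_T}.
\end{equation}
The multiplier $Tn$ is invariant under this rescaling.

\begin{lemma}[Flux]\label{flux}
If $|\nabla\varphi|\le1$, then
\[
\int_{t=\varphi(x)}\Big(|\nabla W+\nabla\varphi\,\del_tW|^2+(1-|\nabla\varphi|^2)|\del_tW|^2+m^2|W|^2\Big)dx\ls\|W\|_{X_T}^2 .
\]
\end{lemma}
\begin{proof}
We have $\|g\|_{L^2_xL^\infty_t}\ls\|(|\tau|+T^{-1})^{1/2}(1+T|\tau|)^\eta\widehat g\|_{L^2}$. With $g=\del W$, this treats the part of $W$ where $h<d$.

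On the part where $h=d$ and $\pm\tau>0$, put $\mu=\tau\mp\omega$. Then $W=\int e^{i\mu t}W_\mu\,d\mu$ with free solutions $W_\mu$, and $\int\Ec_0(W_\mu)d\mu\ls\|W\|_{X_T}$. The integrand in the lemma is the energy flux density, so for $W_\mu$ its integral is $\ls\Ec_0(W_\mu)^2$. There remains the term $g=\int i\mu e^{i\mu t}W_\mu\,d\mu$ of $\del_tW$. It satisfies $|\widehat g|\le d|\widehat W|$, and $n^{1/2}(Tn)^\eta d\le nd^{1/2}(Td)^\eta$. So the first inequality applies to it.
\end{proof}

\subsection{Norms up to a finite time}
Let $t_*\ge1$. For functions defined on $\{t\le t_*\}$ and vanishing for $t\le1$, let $\|W\|_T$ be the infimum of the $X_T$ norms of all extensions of $\chi_TW$ to $\RR^3$. Define $[F]_T$ in the same way from $Y_T$. Put
\[
\|W\|_{T,k}=\sum_{|I|\le k}\|Z^IW\|_T,\qquad [F]_{T,k}=\sum_{|I|\le k}[Z^IF]_T .
\]

\begin{lemma}\label{duhamel}
We have $\|P^{-1}F\|_T\ls\sum_{S\le2T}[F]_S$ and $[PW]_T\ls\sum_{S\sim T}\|W\|_S$.
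\end{lemma}
\begin{proof}
The second bound follows from \eqref{elem}. For the first, let $G$ be an extension of $\chi_SF$, cut off to $S/4\le t\le4S$, and let $W=P^{-1}G$. The Fourier transform of $e^{-t/T}W$ is that of $e^{-t/T}G$ divided by $\omega^2-(\tau-i/T)^2$, whose modulus is comparable to $nd$. This gives $\|\chi_TW\|_{X_T}\ls\|G\|_{Y_S}$ for $T\sim S$.

By Lemma \ref{flux} and conservation of energy, $\|DW(t)\|_{L^2}+t^{-1}\|W(t)\|_{L^2}\ls\|G\|_{Y_S}$ for all $t>0$. For $T\gg S$ it follows that $\|P(\chi_TW)\|_{L^2}\ls T^{-1/2}\|G\|_{Y_S}$. Now apply \eqref{elem} and the first case to this source.
\end{proof}

\begin{lemma}\label{ext}
The function $\chi_TW$ has an extension $\widetilde W$ with $\sum_{j\le1}\|\jb\zeta^2\Omega^j\widetilde W\|_{X_T}\ls\sum_{S\sim T}\|W\|_{S,3}$.
\end{lemma}
\begin{proof}
Let $\mathcal A=(1+\del_t+|\nabla|)^2(1+\Omega)$. The spatial Riesz transforms are bounded on $X_T$, so $\mathcal A(\chi_TW)$ has an extension $g$ whose $X_T$ norm obeys the stated bound. The operator $\mathcal A^{-1}$ only uses earlier times, and $\Omega$ is skew-adjoint. Take $\widetilde W=\mathcal A^{-1}g$.
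\end{proof}

\section{Bilinear bounds based on a reduction to radial functions}\label{sec-bil}
\subsection{The estimate}
\begin{proposition}\label{bil}
For $\Bb\in\mathfrak B$ and $w=(u,v)$,
\[
\|\Bb(w,W)\|_{Y_T}\ls\sum_{j\le1}\Big(\|(Tn)^{4\eta}\Omega^ju\|_{X_T}+\|(Tn)^{4\eta}n\,\Omega^jv\|_{X_T}\Big)\|W\|_{X_T}.
\]
\end{proposition}

No angular regularity is required of $W$. Consider one scalar term of $\Bb$. Give the index $1$ to the component of $w$, the index $2$ to that of $W$, and the index $3$ to the output. The masses $(m_1,m_2,m_3)$ are one of
\[
(0,0,0),\quad(0,0,1),\quad(0,1,0),\quad(1,0,0),\quad(1,1,0),\quad(1,1,1).
\]
Write the modulus of the symbol as $n_1n_2\Sigma$, so that $\Sigma\ls1$. Put
\[
\kappa_i=d_i/h_i\ge1,\qquad\Kc=\Sigma^2\kappa_1\kappa_2/\kappa_3 .
\]
By duality, and up to a factor at most $(Td_3)^\eta$ in the integrand, we have to bound
\[
\mathcal I=\int_{\zeta_1+\zeta_2+\zeta_3=0}\Big(\frac{\Kc}{d_1d_2d_3}\Big)^{1/2}|f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)| .
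\]
Here $f_1,f_2$ are the weighted Fourier transforms in the definition of $X_T$, and $f_3\in L^2$.

\begin{lemma}\label{tri}
If $m_1=0$ let $N=1$. If $m_1=1$ let $f_1$ be supported in $\rho_1\ls N$. Suppose that one of the $f_i$ is supported in $|\zeta|\ls\Lambda/T$, where $\Lambda\ge2$. Then
\[
\mathcal I\ls N(\log\Lambda)^2\big(\|f_1\|_{L^2}+\|\Omega f_1\|_{L^2}\big)\|f_2\|_{L^2}\|f_3\|_{L^2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{bil}]
On the sets $Th\ge\Lambda^3$ and $Td\ge\Lambda^3$, respectively, the first two inequalities of \eqref{elem} gain a factor $\Lambda^{-1}$. Therefore
\begin{equation}\label{high}
\text{the part where $Th_2\ge\Lambda^3$ or $Td_3\ge\Lambda^3$ has $Y_T$ norm}\ \ls\Lambda^{-1}T\|Dw\|_{L^\infty}\|W\|_{X_T}.
\end{equation}
Localize $w$ to $Tn\sim\Lambda$. Then $T\|Dw\|_{L^\infty}\ls\Lambda\|w\|_{X_T}$ by \eqref{sup}, so \eqref{high} is acceptable. On the remaining part Lemma \ref{tri} loses $N\Lambda^{3\eta}(\log\Lambda)^2$. Sum over dyadic $\Lambda$.
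\end{proof}

\subsection{Proof of Lemma \ref{tri}}
\subsubsection{Parametrization}
The lengths $\rho_1,\rho_2,\rho_3$ are the sides of a triangle. Fix which side is longest, and fix the signs of the $\tau_i$. Put $y_i=-\rho_i$ for the longest side and $y_i=\rho_i$ for the other two. Then
\[
\sigma:=y_1+y_2+y_3\in[0,\min\rho_i].
\]
Introduce the modulations, velocities and speeds
\[
\mu_i=\tau_i-\operatorname{sgn}(\tau_i)\omega_i,\qquad p_i=\operatorname{sgn}(\tau_i)y_i/\omega_i,\qquad\nu_i=|p_i| .
\]
Write $\bar z=|z|+T^{-1}$ for a real number $z$. Thus $d_i=\bar\mu_i$ and $\bar\sigma\le\bar\rho_i\le n_i$. Define
\begin{equation}\label{ab}
\af_{ij}=|p_i-p_j|+\frac{d_i+d_j}{\min(\bar\rho_i,\bar\rho_j)}+\frac{\nu_id_j+\nu_jd_i}{\min(\bar\tau_i,\bar\tau_j)}+\bar\sigma\Big(\frac{\nu_j}{\bar\rho_i}+\frac{\nu_i}{\bar\rho_j}\Big),
\qquad\bfr_k=\nu_k+\frac{d_k}{\bar\sigma}.
\end{equation}
In \S\ref{sec-alg} we prove the pointwise inequality
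\begin{equation}\label{alg}
\Kc\ls N^2(\af_{12}\bfr_3+\af_{13}\bfr_2+\af_{23}\bfr_1).
\end{equation}
Its right side depends only on the $\tau_i$ and $\rho_i$.

The triple $(\xi_1,\xi_2,\xi_3)$ is determined by the $\rho_i$, an orientation and a rotation angle $\alpha$. If $\triangle$ is the area of the triangle, then $d\xi_1d\xi_2=\rho_1\rho_2\rho_3(2\triangle)^{-1}d\rho_1d\rho_2d\rho_3d\alpha$. Heron's formula gives $\triangle^2\gs\rho_1\rho_2\rho_3\sigma$. Put
\[
g_1=\rho^{1/2}\|f_1(\tau,\rho\,\cdot)\|_{L^\infty(\mathbb S^1)},\qquad g_l=\rho^{1/2}\|f_l(\tau,\rho\,\cdot)\|_{L^2(\mathbb S^1)}\quad(l=2,3).
\]
By the Sobolev inequality on the circle, their $L^2(d\tau d\rho)$ norms are bounded by the three norms in the lemma. After the Cauchy-Schwarz inequality in $\alpha$, it remains to bound, for $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{radial}
\mathcal J=\int\Big(\frac{\af_{ij}\bfr_k}{d_1d_2d_3\,\sigma}\Big)^{1/2}g_1g_2g_3\ d\tau_1d\tau_2\,dy_1dy_2dy_3 .
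\end{equation}

\subsubsection{Integration}\label{sec-int}
One $g_l$ is supported in a square of side $O(\Lambda/T)$. Cut the other two along squares of this size. Each square of one interacts with $O(1)$ squares of the other. So we may assume that each of $\tau_l,y_l,\mu_l,\sigma$ ranges over an interval of length $O(\Lambda/T)$. On any such interval $\int dz/\bar z\ls\log\Lambda$. Now
\begin{equation}\label{CS}
\mathcal J^2\le\int\frac{\af_{ij}}{d_id_j(\sigma\bar\sigma)^{1/2}}\,g_k^2\ \cdot\ \int\frac{\bfr_k}{d_k}\Big(\frac{\bar\sigma}\sigma\Big)^{1/2}g_i^2g_j^2 .
\end{equation}
In the second factor integrate first in $y_k$. Since $\nu_k|dy_k|=|d\mu_k|$,
\begin{equation}\label{one}
\int\Big(\frac{\nu_k}{d_k}+\frac1{\bar\sigma}\Big)\Big(\frac{\bar\sigma}\sigma\Big)^{1/2}dy_k\ls\log\Lambda .
\end{equation}
(On $\sigma\le1/T$ we use that the first bracket is at most $2T$.)

In the first factor fix $(\tau_k,y_k)$. For the first three terms of $\af_{ij}$ fix also $\sigma$, so that $(\tau_i,y_i)$ are the free variables. For $l,l'\in\{i,j\}$, the maps to
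\[
(\mu_i,\mu_j),\qquad(\mu_l,y_{l'}),\qquad(\mu_l,\tau_{l'})
\]
have Jacobians of modulus $|p_i-p_j|$, $1$ and $\nu_l$. They are piecewise algebraic of bounded degree, so they have bounded multiplicity where the Jacobian is nonzero. Hence each of these terms, divided by $d_id_j$, has integral $O((\log\Lambda)^2)$. The integral in $\sigma$ gives one more logarithm.

For the term $\bar\sigma\nu_j/\bar\rho_i$, integrate in $y_j$ by \eqref{one}, and then integrate $1/(d_i\bar\rho_i)$ in $(\tau_i,y_i)$. The last term is symmetric to this one. Altogether $\mathcal J\ls(\log\Lambda)^2\prod\|g_l\|_{L^2}$.

\subsubsection{Proof of \eqref{alg}}\label{sec-alg}
Call the index $i$ \emph{static} if $\kappa_i>4$. Then $m_i=0$ and $3\bar\tau_i+4\rho_i^2<\rho_i$. Therefore, for static $i$ and any $j\ne i$,
\begin{equation}\label{static}
\rho_i<\tfrac14,\qquad|\tau_i|<\tfrac1{12},\qquad h_i=\bar\tau_i+\rho_i^2,\qquad\kappa_i\ls1/\bar\rho_i,\qquad\nu_j\kappa_i\le\af_{ij}.
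\end{equation}
We also use
\begin{equation}\label{small}
1/\kappa_3\ls(\bar\tau_3+\rho_3^2)/n_3\quad\text{if }m_3=0,\qquad\qquad\bfr_k\gs\min(1,\bar\rho_k).
\end{equation}
For the first of these, note that $d_3\sim n_3$ if $|\tau_3|\le\rho_3/2$, and that otherwise the right side is $\gs1$. Finally, $\nu_i=1$ if $m_i=0$, and $1-\nu_i\sim\omega_i^{-2}$ if $m_i=1$.

\medskip\noindent\emph{Case I: $m_1=0$ and $\nu_2,\nu_3\ge1/2$.} Here $\bfr_3\ge1/2$. We first show that $\Sigma^2\ls\af_{12}$. Let $\angle$ be the angle between $\operatorname{sgn}(\tau_1)\xi_1$ and $\operatorname{sgn}(\tau_2)\xi_2$. The term is a null form or $V\del u$, so
\[
\Sigma\ls\angle+d_1/n_1+d_2/n_2+m_2/n_2 .
\]
The squares of the last three terms are $\ls\af_{12}$, the last one because $m_2/n_2^2\ls1-\nu_2\le|p_1-p_2|$. If $p_1p_2\le0$, then $\af_{12}\ge1$. Otherwise $\angle$ is the angle between $\operatorname{sgn}(y_1)\xi_1$ and $\operatorname{sgn}(y_2)\xi_2$, and the law of cosines gives
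\[
2\rho_1\rho_2(1-\cos\angle)=|(y_1+y_2)^2-y_3^2|\ls\sigma\max(\rho_1,\rho_2).
\]
Hence $\angle^2\ls\bar\sigma/\min(\bar\rho_1,\bar\rho_2)\ls\af_{12}$, as claimed.

This proves \eqref{alg} if neither $1$ nor $2$ is static. If exactly one is, then $\Kc\ls\af_{12}$ by \eqref{static}. If both are, then $\rho_3<1/2$, which forces $m_3=0$. By \eqref{small}, $1/\kappa_3\ls(h_1+h_2)/\bar\sigma$, and so
\[
\Kc\ls\kappa_1d_2/\bar\sigma+\kappa_2d_1/\bar\sigma\le\af_{13}\bfr_2+\af_{23}\bfr_1 .
\]

\noindent\emph{Case II: exactly one index $j$ has mass $1$, and $\rho_j\ls N$.} This covers $(1,0,0)$ and what remains of $m_1=0$. Let $i,k$ be the other indices. Then $\Kc\ls\kappa_i\kappa_k$ and $\bfr_k\ge1$.

If neither is static, use $\af_{ij}\ge1-\nu_j\gs N^{-2}$. If both are static, then $d_j\gs1$, so $\kappa_i\le\af_{ik}$ and $\kappa_k\ls1/\bar\sigma\ls\bfr_j$.

Suppose that only $i$ is static. If $\rho_j\ge1/4$, then $\kappa_i\ls\af_{ij}$. If $\rho_j<1/4$, then $\rho_k<1/2$ and $d_j+d_k\ge\omega_j-\rho_k-|\tau_i|\gs1$. Hence $\af_{ij}\bfr_k\gs(1+d_j/\bar\rho_i)(1+d_k/\bar\rho_i)\gs\kappa_i$.

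\medskip\noindent\emph{Case III: masses $(1,1,0)$.} Here $\Kc\ls1/\kappa_3\le1$ and $\af_{13}\gs N^{-2}$. So we may assume $\rho_2<1/10$. Then $\af_{23}\gs1$ and $\bar\sigma\ls1$, and we are done if $\bfr_1+\bfr_2\gs1$. Thus we may assume $\rho_1,\rho_2,d_1,d_2<1/10$.

If $\tau_1\tau_2<0$, then $\bar\tau_3+\rho_3^2\ls d_1+d_2+(\rho_1+\rho_2)\rho_3$. By \eqref{small}, $1/\kappa_3\ls\bfr_1+\bfr_2$, which suffices. If $\tau_1\tau_2>0$, then $d_3\ge1$. Say $\rho_1\le\rho_2$. Then $\af_{13}\bfr_2\gs\bar\rho_2/\bar\rho_1\ge1$.

\medskip\noindent\emph{Case IV: masses $(1,1,1)$.} Let $\rho_i$ be the shortest side. For all choices of signs, $|\pm\omega_1\pm\omega_2\pm\omega_3|\ge\omega_i-\rho_i\gs1/N$. So $d_i+d_j\gs1/N$ for some $j\neq i$. With $k$ the third index, \eqref{small} gives $\af_{ij}\bfr_k\gs\min(1,\bar\rho_i)/(N\bar\rho_i)\gs N^{-2}$.

This proves \eqref{alg} and Lemma \ref{tri}.\qed

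\section{Bounds on localized free solutions}\label{sec-free}
The loss in Proposition \ref{bil} grows with $T$. For free solutions issued from a bounded region we need bounds that are uniform in $T$.

\subsection{The Klein-Gordon equation}
Let $\Pi_N$ be the inhomogeneous Littlewood-Paley projections in $x$. We recall the classical dispersive estimate in $\RR^2$,
\[
\|e^{\pm it\jb\nabla}\Pi_Ng\|_{L^\infty}\ls N^2|t|^{-1}\|g\|_{L^1}.
\]
If $v$ is a free solution with data at $t=0$ supported in $r\le7K$, then $\|\Pi_NDv(0)\|_{L^1}\ls KN^{-3}\Ec_3(v)$. Hence
\begin{equation}\label{disp}
\|\Pi_NDv(t)\|_{L^\infty}\ls KN^{-1}|t|^{-1}\Ec_3(v).
\end{equation}

\begin{proposition}\label{freeKG}
For such $v$, all $T$ and $\Bb\in\mathfrak B$, we have $\|\Bb(\chi_Tv,W)\|_{Y_T}\ls K^{C\eta}\Ec_3(v)\|W\|_{X_T}$.
\end{proposition}
\begin{proof}
Let $\Ec_3(v)=\|W\|_{X_T}=1$ and $\Lambda=2KN$. It suffices to bound the contribution of $\Pi_Nv$ by $\Lambda^{C\eta}/N$. Note that $\Ec_0(\Omega^j\Pi_Nv)\ls N^{-2}$ for $j\le1$. If $T\ls\Lambda^5$, Proposition \ref{bil} gives the bound. So assume
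\[
\ell:=\Lambda^3/T\ll\Lambda^{-2}.
\]

Choose a Schwartz function $\psi$ with $\widehat\psi$ compactly supported, $\psi(0)=0$ and $\psi>0$ on $[1/2,2]$. Smooth functions of $t/T$ can be factored out of the product, so it suffices to treat the coefficient $g=\psi(t/T)\Pi_NDv$. Its Fourier transform is $O(KTN^{-3})$ and is supported in $d_1\ls1/T$. By \eqref{disp}, $\|g\|_{L^\infty}\ls K/(NT)$. By \eqref{high} we may therefore assume $h_2,d_3\le\ell$. Recall that $\omega_1-\rho_1\gs1/N\gg\ell^{1/2}$.

\emph{Masses $(1,1,1)$.} This region is empty, by Case IV.

\emph{Masses $(1,1,0)$.} We have $\omega_1+\omega_2-\rho_3\gs1/N$. If $\rho_2\gg N$, then also $\rho_3-|\omega_1-\omega_2|\ge(\omega_1-\rho_1)-(\omega_2-\rho_2)\gs1/N$. So $\tau_1\tau_2<0$, $\rho_2\ls N$, and $\ell\gs\rho_3-|\omega_1-\omega_2|\gs\rho_3/N^2$. Thus $|\zeta_3|\ls\Lambda^5/T$, and Lemma \ref{tri} applies.

\emph{Masses $(1,0,0)$.} If $h_2<d_2$, then $|\zeta_2|\ls\ell^{1/2}$ and $d_3\gs1/N$, which is excluded. So all $d_i\ls\ell$, and $\Kc\ls1\ls N^2|p_1-p_2|$. Let $\sigma_0=\Lambda^{-14}$.

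On $\sigma\ge\sigma_0$ argue as in \S\ref{sec-int}, with \eqref{CS} replaced by
\[
\int\frac{|p_1-p_2|}{d_1d_2\sigma}g_3^2\cdot\int\frac{g_1^2g_2^2}{d_3}.
\]
Only integrals in $\mu_1,\mu_2,\mu_3$ and in $\sigma\in[\sigma_0,CN]$ occur, and each is $O(\log\Lambda)$.

On $\sigma\le\sigma_0$ use \eqref{elem} for the factors $2$ and $3$, at the total cost $T$. After the radial reduction there remains the form $\int\sigma^{-1/2}g_1g_2g_3$, where now $g_1\ls\Lambda T$ and $g_2,g_3$ are bounded in $L^2$. For fixed $(\tau_2,y_2)$, the map $(\tau_1,y_1,y_3)\mapsto(\mu_1,\mu_3,\sigma)$ has Jacobian $|p_1-p_3|\gs N^{-2}$. Hence
\[
\int\sigma^{-1/2}g_1\,d\tau_1dy_1dy_3\ls\Lambda T\cdot N^2\cdot T^{-1}\ell\,\sigma_0^{1/2}\le(\Lambda T)^{-1}.
\]
The same holds with $2$ and $3$ exchanged. By Schur's test this part contributes $O(1/\Lambda)$.
\end{proof}

\subsection{The wave equation}
\begin{lemma}\label{freeW}
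Let $\lambda\ge1$ and $\varrho=\lambda K\le T/100$. Let $z$ be supported in $r\le t+3\varrho$ and solve $\Box z=0$ for $t\ge2\varrho$, with
\[
\sum_{j\le3}\Ec_0(\Omega^jz)+\lambda\sum_{j\le1}\Ec_0(\del\Omega^jz)\le1 .
\]
Then for $T/2\le t\le2T$,
\[
|z|+T|\bar\del z|\ls(\varrho/T)^{1/2},\qquad|\del z|\ls T^{-1/2}\Phi(q),
\]
where $\Phi\ls\lambda^{-1/2}$ and $\|\Phi\|_{L^2(I_j)}\ls\min\big((2^{|j|}/\lambda)^{1/2},\,1,\,\lambda K2^{-|j|}\big)$.
\end{lemma}
\begin{proof}
Let $T/4\le t\le2T$ and $j\le2$. At time $2\varrho$ we have $\varrho^{-1}\|\Omega^jz\|_{L^1}+\|\del_t\Omega^jz\|_{L^1}\ls\varrho$. Poisson's formula gives
\begin{equation}\label{tail}
|\Omega^jz|+q|\del z|\ls\varrho(Tq)^{-1/2}\qquad\text{for }q\ge14\varrho .
\end{equation}
For $q\le14\varrho$ we have $r\sim T$ on the support. Integrating $\del_r\Omega^jz$ from outside and using the Sobolev inequality on circles, we get $|\Omega^jz|\ls(\varrho/T)^{1/2}$. By \eqref{tail} this holds everywhere. Hence, for $r\ge t/2$,
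\[
(\del_t-\del_r)(\del_t+\del_r)(r^{1/2}z)=r^{-3/2}(\Omega^2+\tfrac14)z=O(\varrho^{1/2}T^{-2}).
\]
Integration along incoming rays, together with the bound on $\Omega z$, gives the bound on $\bar\del z$ for $r\ge t/2$. For $r\le t/2$ use \eqref{tail}. Integration along outgoing rays shows that we may take
\[
\Phi(q)=T^{1/2}\sup_{|x|=T-q}|\del z(T,x)|+\varrho^{-1/2}\quad(|q|\le14\varrho),\qquad\Phi(q)=\varrho|q|^{-3/2}\quad(|q|>14\varrho).
\]
The Sobolev inequality on circles gives $\|\Phi\|_{L^2}\ls1$. The inequality
\begin{equation}\label{circle}
r|g(x)|^2\ls\|\Omega^{\le1}g\|_{L^2}\|\nabla\Omega^{\le1}g\|_{L^2}
\end{equation}
gives $\Phi\ls\lambda^{-1/2}$. The bound on $I_j$ follows.
\end{proof}

\section{Initialization of the bootstrap argument and energy bounds}\label{sec-boot}
\subsection{Truncated solutions}
By the standard local theory, with the weight $\jb x^\delta$ and the fields $Z$ in the energy estimate, the solution exists on $[2,3]$. There $\|\jb x^\delta Z^I(w,\del w)(t)\|_{L^2}\ls\vep$ for $|I|\le7$. Multiply it by a smooth function of $t$ equal to $0$ for $t\le2$ and to $1$ for $t\ge3$. The problem becomes
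\begin{equation}\label{forced}
Pw=\Nb(w,w)+f,\qquad w=0\ \text{ for }t\le1,
\end{equation}
where $f$ is supported in $2\le t\le3$ and $\sum_{|I|\le7}\|\jb x^\delta Z^If\|_{L^2(\RR^3)}\ls\vep$.

Let $f^R$ be obtained from $f$ by a smooth radial cutoff between $r=R$ and $r=2R$, followed by convolution with a radial space-time mollifier of radius $1/R$. It is supported in $\{1\le t\le4,\ r\le3R\}$, and
\[
\sum_{|I|\le6}\|Z^I(f-f^R)\|_{L^2}\ls\vep R^{-\delta},\qquad\|\Gamma^If^R\|_{L^2}\ls_I\vep R^{2|I|}.
\]
Let $w^R=(u^R,v^R)$ solve \eqref{forced} with source $f^R$. It is smooth and supported in $\{t\ge1,\ r\le t+3R\}$. Put $F^R=(F_0^R,F_1^R)=Pw^R$.

\subsection{Bootstrap assumptions}
\begin{definition}
A pair $w$ is \emph{$\theta$-admissible} up to time $t_*$ if, for every $T$ and every $\Bb$ in the unit ball of $\mathfrak B$,
\[
\Bb(\chi_Tw,\cdot)=\Mc_T+\sum_{2^{|j|}\le4T}\Mc_{T,j}\qquad\text{on }\{t\le t_*\}.
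\]
Here each operator has the form $W\mapsto g\,DW$, with a measurable matrix $g$ on $\RR^3$ satisfying $|g|\le\theta$, and has norm at most $\theta$ from $X_T$ to $Y_T$. The coefficient of $\Mc_{T,j}$ vanishes unless $q\in I_j$.
\end{definition}

Fix $R_*$, and let $\theta$ be the constant of Proposition \ref{linear} below. We assume that for all $R\le R_*$ the solution $w^R$ exists up to time $t_*$, and that
\begin{equation}\label{boot}
|w^R|+|\del w^R|\le1,\qquad Z^Iw^R\text{ is $\theta$-admissible for }|I|\le3 .
\end{equation}
We shall improve both $1$ and $\theta$ to $C\vep$. All constants are independent of $R_*$ and $t_*$.

\subsection{The linearized equation}
There are about $\log T$ operators $\Mc_{T,j}$, so their sum is not small. They are, however, causally ordered.

\begin{proposition}\label{linear}
There is $\theta>0$, depending on $\eta$ and the system, such that the following holds. Let $w$ be $2\theta$-admissible. Let $PW=\Nb(w,W)+G$, with $W=0$ for $t\le1$. If $0\le\alpha\le1$ and $[G]_T\le T^\alpha$ for all $T$, then $\|W\|_T\ls T^{\alpha+3\eta}$.
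\end{proposition}
\begin{proof}
After multiplication by cutoffs, the operators of index $T$ are supported in $T/4\le t\le4T$. For $j\in\mathbb Z$ let $W_j$ be the forward finite energy solution of
\[
PW_j=\sum_T\Big(\Mc_T+\sum_{i\le j}\Mc_{T,i}\Big)W_j+G .
\]
The set $\{q<\sup I_j\}$ contains the causal past of each of its points, so $W_j=W$ there. Hence $\Mc_{T,i}W_j=\Mc_{T,i}W_i$ for $i\le j$. Lemma \ref{duhamel} gives
\[
\|W_j\|_T\ls\sum_{S\ls T}\Big(S^\alpha+\theta\|W_j\|_S+\theta\sum_{i\le j,\ 2^i\gs1/S}\|W_i\|_S\Big).
\]
Let $\mathsf m(T,j)=T^{\alpha+2\eta}\max(2^j,1/T)^\eta$ and $\mathsf M=\sup_{T,j}\|W_j\|_T/\mathsf m(T,j)$. This is finite because $t_*<\infty$. All the sums are geometric, and we obtain $\mathsf M\ls1+\theta\mathsf M$. So $\mathsf M\ls1$ for small $\theta$. Finally $W=W_j$ for $t\le2T$ when $2^j=4T$.
\end{proof}

\subsection{Energy bounds}
\begin{proposition}\label{energy}
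For $R\le R'\le R_*$,
\begin{equation}\label{diff}
\|w^R\|_{T,6}\ls\vep T^{C\eta},\qquad\|w^{R'}-w^R\|_{T,6}+[F^{R'}-F^R]_{T,6}\ls\vep R^{-\delta}T^{C\eta}.
\end{equation}
Moreover, for $|I|$ up to any fixed order, with $C$ depending only on that order,
\begin{equation}\label{boost}
\|\Gamma^Iw^R\|_T\ls\vep(RT^\eta)^C .
\end{equation}
\end{proposition}
\begin{proof}
Assumption \eqref{boot}, and Proposition \ref{bil} with Lemma \ref{ext}, give respectively
\begin{align}
[\Bb(Z^Iw^R,W)]_T&\ls T^\eta\sum_{S\sim T}\|W\|_S\qquad(|I|\le3),\label{p1}\\
[\Bb(W',W)]_T&\ls T^{4\eta}\sum_{S,S'\sim T}\|W'\|_{S',3}\|W\|_S .\label{p2}
\end{align}
It suffices to estimate $W=Z^IL^Jw^R$. We use induction on $|J|$ and, for fixed $|J|$, on $|I|$. For $I=J=\emptyset$, Proposition \ref{linear} applies directly to the equation of $w^R$. Otherwise $PW=\Nb(2w^R,W)+Z^IL^Jf^R+G$, where $G$ is a sum of terms
\[
\Bb(Z^{I_1}L^{J_1}w^R,Z^{I_2}L^{J_2}w^R),\qquad|I_1|+|I_2|\le|I|,\quad|J_1|+|J_2|\le|J|,
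\]
in which neither factor carries all the fields.

If both $|J_l|<|J|$, use \eqref{p2} and the outer induction. Otherwise we may suppose $J_1=\emptyset$ and $|J_2|=|J|$, so that $|I_2|<|I|$. If $|I_1|\le3$, use \eqref{p1}. If $|I_1|\ge4$, then $|I_2|+3<|I|$, and we use \eqref{p2} with the second factor as $W'$. In each case Proposition \ref{linear} closes the step. This proves \eqref{boost}. If $J=\emptyset$ and $|I|\le6$, no power of $R$ enters.

The difference $W=w^{R'}-w^R$ solves $PW=\Nb(w^{R'}+w^R,W)+f^{R'}-f^R$. The same induction on $|I|\le6$ applies to it. The bound on $F^{R'}-F^R$ then follows from Lemma \ref{duhamel}.
\end{proof}

\section{Decay bounds for the truncated solutions}\label{sec-decay}
Fix $R$ and $T$, write $w=w^R$ and $F=F^R$, and put $M=RT^\eta$. We work in $1\le t\le\min(4T,t_*)$. The notation $g=\Oc(\phi)$ means that $|\Gamma^Ig|\ls\vep M^C\phi$ for $|I|$ up to the order needed. Each step below loses a bounded number of fields, so one fixed order in \eqref{boost} suffices. Powers of $R$ and of $\log T$ are absorbed in $M^C$. In particular, the pointwise claims below are immediate for $t\le10R$, by \eqref{boost}, Lemma \ref{ext} and \eqref{sup}. For $t\ge10R$ we have $f^R=0$ and $r\le2t$ on the support.

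\subsection{Sobolev decay}
Substituting $\del_a=t^{-1}L_a-(x_a/t)\del_t$ gives the standard inequalities, valid for $r\le2t$,
\begin{gather}
t|\Box g|\ls|q||\del^2g|+|\del\Gamma^{\le1}g|,\qquad\jb q|\del^2g|\ls t|\Box g|+|\del\Gamma^{\le1}g|,\label{hess}\\
t|Q_{\alpha\beta}(g,g')|\ls|\Gamma g||\del g'|+|\del g||\Gamma g'|,\qquad
t|Q_0(g,g')|\ls|\Gamma g||\del g'|+|\del g||\Gamma g'|+|q||\del g||\del g'| .\label{null}
\end{gather}
Inside the cone let $\del_s=(s/t)\del_t+(st)^{-1}x^aL_a$, the unit derivative along rays from the origin. Then
\begin{equation}\label{ray}
\aligned
(\del_s^2+1)(sg)&=s(\Box+1)g+s^{-1}(L_1^2+L_2^2-\Omega^2)g,\\
Q_0(g,g')&=\del_sg\,\del_sg'-s^{-2}(L_1gL_1g'+L_2gL_2g'-\Omega g\,\Omega g').
\endaligned
\end{equation}

\begin{lemma}\label{decay}
We have $\del^ku=\Oc(t^{-1/2}\jb q^{1/2-k})$ for $k=0,1,2$. Moreover $v=\Oc(\jb qt^{-2})$ and $F=\Oc(t^{-2})$.
\end{lemma}
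\begin{proof}
If $q\le1$, then $|q|\le3R$ on the support, and \eqref{circle} gives $Dw=\Oc(t^{-1/2})$.

Let $q\ge1$ and $t_0=\min(2t,t_*)$. The part below $t_0$ of the hyperboloid through $(t,x)$ is a graph over a disc of radius $\varrho=(r^2+t_0^2-t^2)^{1/2}\le2t$. Inside it take a closed disc of radius $\varrho/8$ containing $x$. Over this disc the height is comparable to $t$, and the derivatives along the graph are $t^{-1}L_a$. The scaled Sobolev inequality, Lemma \ref{flux} and $|L^J(s/t)|\ls s/t$ give
\begin{equation}\label{KSob}
|\Gamma^Iv|+(s/t)|\del\Gamma^Iu|\ls\vep M^C\jb\varrho^{-1}\le\vep M^C\jb r^{-1}.
\end{equation}
This proves the bound on $\del u$ for $r\ge t/2$.

For $r\le t/2$, \eqref{KSob} gives $F=\Oc(\jb r^{-2})$, so $\del^2u=\Oc(\jb r^{-2})$ by \eqref{hess}. Hence
\[
\del_a\del u=t^{-1}L_a\del u-(x_a/t)\del_t\del u=\Oc(t^{-1}\jb r^{-1}).
\]
Integration from $r=t/2$ gives $\del u=\Oc(t^{-1})$. Thus the case $k=1$ holds everywhere. The case $k=0$ follows by integration in $r$, and \eqref{null} gives $Q_0(u,u)=\Oc(t^{-2})$.

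Next we show $v=\Oc(t^{-1})$. For $t/2\le r\le t-1$ this is \eqref{KSob}. For $r\le t/2$, \eqref{ray} gives
\[
|(\del_s^2+1)(s\Gamma^Iv)|\ls\vep M^C(t^{-1}+t\jb\varrho^{-2}).
\]
Since $\varrho^2\ge t\min(t,t_*-t)$, the bracket has integral $O(\log2T)$ along the ray, which gives the claim. For $q\le1$ use $v=F_1-\Box v$ and \eqref{hess}.

Now $F_1=\Oc(t^{-2})$, and the same identity gives $v=\Oc(\jb qt^{-2})$. So $A$ and $F_0$ are $\Oc(t^{-2})$, and \eqref{hess} gives the case $k=2$.
\end{proof}

\subsection{Nonlinear transforms}
Call $g$ \emph{slow} if $g=\Oc(t^{-2})$ and $\del g=\Oc(t^{-2}\jb q^{-1})$. Then $\Box g=\Oc(t^{-3})$ by \eqref{hess}. By \eqref{null} and Lemma \ref{decay}, $Q_0(u,u)$ is slow.

Let $v_i,v_j$ range over $v$ and its first derivatives, so that $(\Box+1)v_i=\Oc(t^{-2})$. Put $E_{ij}=\frac12(v_iv_j+Q_0(v_i,v_j))$. The product rule gives
\[
(1+\tfrac14\Box)(v_iv_j)=E_{ij}+\Oc(t^{-3}),\qquad(1+\Box)(v_i\del u)=\Oc(t^{-5/2}).
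\]
Also $E_{ij}$ is slow, because
\[
2\del_\beta E_{ij}=(\Box+1)v_i\,\del_\beta v_j+Q_{\beta\alpha}(\del^\alpha v_i,v_j)+(i\leftrightarrow j)=\Oc(t^{-3}).
\]
Let $E_0,E_1$ be obtained from $B_0,B_1$ by replacing $v_iv_j$ with $E_{ij}$. We have shown that
\begin{equation}\label{NF}
F=G-PH+\big(\Oc(t^{-5/2}),\Oc(t^{-3})\big),
\end{equation}
where
\[
G=\big(aQ_0(u,u)+E_0,\ bQ_0(u,u)+\tfrac43E_1\big)\ \text{ is slow},\qquad H=\big(A+\tfrac14B_0,\ \tfrac13B_1\big)=\Oc(t^{-2}).
\]
Extend across $t=t_*$ by a reflection operator that is bounded on $L^2$, $\dot H^1$ and $H^2$. Then \eqref{elem} gives
\begin{equation}\label{FG}
[F-G]_{T,6}\ls\vep M^CT^{-1/2}.
\end{equation}
For $m=1$ the weight of $Y_T$ is $\ls T^\eta+T^{1/2}|\zeta|$. For slow $g$, the $L^2$ norms of $\chi_Tg$ and $T^{1/2}\del(\chi_Tg)$ are $\ls\vep M^CT^{-1/2}$. Hence
\begin{equation}\label{F1}
[F_1^R]_{T,6}\ls\vep M^CT^{-1/2}.
\end{equation}

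\section{Uniform bounds on the two components}\label{sec-unif}
We now fix the parameters. Let $C_*\ge1$ exceed the sum of all the absolute exponents in the proof, including those of Lemma \ref{selfsim} below. None of them depends on the parameters. Put
\begin{equation}\label{param}
\gamma=\frac1{800C_*},\qquad c=\frac{\gamma\delta}2,\qquad\eta=\frac c{100C_*}.
\end{equation}
If $R\sim T^\gamma$, then $M^CT^{-1/200}+R^{-\delta}T^{C\eta}\ls T^{-c}$.

\subsection{The Klein-Gordon component}\label{sec-KG}
Fix $R_0\le R_*$ and let $w=w^{R_0}$. Here, in \S\ref{sec-wave} and in \S\ref{sec-improve}, we read $w^K,F^K$ as $w^{\min(K,R_0)},F^{\min(K,R_0)}$, and we set $F^{1/2}=0$. By \eqref{diff},
\begin{equation}\label{far}
\sum_{S\sim T}\|w-w^{2T}\|_{S,6}\ls\vep T^{-c}.
\end{equation}
Put $J_K=\sum_{S<K}\chi_S(F^K-F^{K/2})$. By telescoping,
\begin{equation}\label{tele}
F^{2T}=\sum_{K\le2T}(\chi_KF^K+J_K)\qquad\text{for }t\le2T .
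\end{equation}
By \eqref{diff}, $\sum_S[J_K]_{S,6}\ls\vep K^{-c}$. Comparing $F^K$ with $F^R$ for $R\sim K^\gamma$, and using \eqref{diff} and \eqref{F1}, we get $[F_1^K]_{K,6}\ls\vep K^{-c}$. Let $v_K$ be the second component of $P^{-1}(\chi_KF^K+J_K)$. Lemma \ref{duhamel} gives
\begin{equation}\label{vK}
v^{2T}=\sum_{K\le2T}v_K\quad\text{for }t\le2T,\qquad\sup_S\|v_K\|_{S,6}\ls\vep K^{-c}.
\end{equation}
For $t\ge2K$, $v_K$ agrees with a free solution whose data at $t=0$ are supported in $r\le7K$, and which has $\Ec_6\ls\vep K^{-c}$.

The first bound of the next lemma carries no factor $M$. This is what allows us to absorb a potential term afterwards.

\begin{lemma}\label{kato}
For $R\le R_*$ and $1\le t\le t_*$,
\[
\Box^{-1}\big(t^{-1/4}|\del^{\le2}v^R|^2\big)\ls\vep^2t^{-1/4},\qquad\Box^{-1}\big(t^{-9/4}\mathbf 1_{\{t\ge1,\ r\le t+6R\}}\big)\ls R^2t^{-1/4}.
\]
\end{lemma}
\begin{proof}
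Let $g$ be $\vep^{-2}|\del^{\le2}v^R|^2$ or $(Rt)^{-2}\mathbf 1_{\{t\ge1,\ r\le t+6R\}}$. We claim that, for all $t,x,S$ and $\varrho>0$,
\begin{equation}\label{cone}
\int g(t,y)\,dy\ls1,\qquad\int_{|y-x|\le\varrho}(\chi_Sg)(t-|y-x|,y)\,dy\ls\min(1,\varrho/S)^c .
\end{equation}
For the second function this is clear. For the first, use \eqref{far} and \eqref{vK} with $R_0=R$. With Lemma \ref{flux}, they bound both integrals by a constant.

If $\varrho\le S$, let $K_0=(S/\max(\varrho,1))^{1/2}$ and $v'=\sum_{K\le K_0/4}v_K$. By \eqref{disp}, $|\del^{\le2}v'|\ls\vep K_0/S$ on the support of $\chi_S$. The remainder $v^R-v'$ has norms $\|\cdot\|_{S',6}\ls\vep K_0^{-c}$ for $S'\sim S$. We estimate it by Lemma \ref{flux} if $\varrho\ge1$, and by the Sobolev inequality if $\varrho\le1$. The second integral in \eqref{cone} is thus $\ls(K_0\varrho/S)^2+K_0^{-2c}\min(1,\varrho)^2$, which proves the claim.

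Poisson's formula reads
\[
\Box^{-1}(\chi_Sg)(t,x)=\frac1{2\pi}\int_0^\infty\!\!\int\frac{(\chi_Sg)(t-l-|y-x|,y)}{\sqrt{l(l+2|y-x|)}}\,dy\,dl .
\]
If $S\le t/4$, then $l+2|y-x|\ge t/2$. Use the second bound of \eqref{cone} for $l\le S$, and $\|\chi_Sg\|_{L^1}\ls S$ for $l\ge S$. The integral is then $\ls(S/t)^{1/2}$. If $S\sim t$, the region $l+|y-x|\sim\varrho$ contributes $O((\varrho/t)^c)$, and the sum over dyadic $\varrho\ls t$ is bounded. Finally $\sum_{S\ls t}S^{-1/4}(S/t)^{1/2}\ls t^{-1/4}$.
\end{proof}

\subsection{Approximate homogeneity of the wave component}
\begin{lemma}\label{selfsim}
In the notation of Section \ref{sec-decay}, for $1\le\lambda\le2$,
\[
|u^R-u^R(\cdot/\lambda)|\ls\vep M^Ct^{-1/4},\qquad[F_0^R-\Dc_2F_0^R]_{T,6}\ls\vep M^CT^{-1/200}.
\]
\end{lemma}
\begin{proof}
We drop the index $R$. In this proof $O(\cdot)$ includes a factor $\vep M^C$.

\emph{Step 1: $E_0-\Dc_\lambda E_0=O(t^{-5/2})$.} For $q\le2$ both terms are $O(t^{-4})$. Let $q\ge2$, so that $s\gs t^{1/2}$ on the segment from $(t,x)/\lambda$ to $(t,x)$. By \eqref{NF}, the function $v^\flat=v+H_1-G_1=v+\Oc(t^{-2})$ satisfies $(\Box+1)v^\flat=\Oc(t^{-3})$. Put $Y_i=sv_i^\flat$. By \eqref{ray},
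\[
|Y_i|+|\del_sY_i|=O(s/t),\qquad(\del_s^2+1)Y_i=O((st)^{-1}).
\]
So the quantity $Y_iY_j+\del_sY_i\del_sY_j$ has derivative $O(t^{-2})$ along the ray. By \eqref{ray} again, it equals $2s^2E_{ij}+O(st^{-2})$. Hence $s^2(E_{ij}-\Dc_\lambda E_{ij})=O(st^{-2})$, as required.

\emph{Step 2.} Let $\tilde u=u+H_0$, which is bounded by a constant because of \eqref{boot}. Let $\phi=(1-e^{-a\tilde u})/a$, with $\phi=\tilde u$ if $a=0$. Since $Q_0(\tilde u,\tilde u)=Q_0(u,u)+O(t^{-5/2})$, \eqref{NF} gives
\[
\Box\phi=(1-a\phi)E_0+O(t^{-5/2}).
\]
By Step 1, $\psi=\phi-\phi(\cdot/\lambda)$ solves $\Box\psi=-aE_0\psi+O(t^{-5/2})$, with support in $\{t\ge1,\ r\le t+6R\}$. The operator $\Box^{-1}$ is positive and $|E_0|\ls|\del^{\le2}v|^2$. So Lemma \ref{kato} gives
\[
\sup t^{1/4}|\psi|\ls\vep^2\sup t^{1/4}|\psi|+\vep M^C .
\]
For small $\vep$ we obtain $\tilde u-\tilde u(\cdot/\lambda)=O(t^{-1/4})$, and with it the first claim.

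\emph{Step 3.} We may assume that $T$ is large. The function $g=G_0-\Dc_2G_0$ is slow, and $g=\Box(\tilde u-\tilde u(\cdot/2))+O(t^{-5/2})$. Let $|I|\le6$. At a point with $t\sim T$ and $|q|\ge T^{0.99}$, average $Z^Ig$ against a smooth bump of scale $T^{0.98}$ supported in earlier times. Since $g$ is slow, this changes the value by $O(T^{-2.01})$. Move $Z^I$ and $\Box$ onto the bump. By Step 2 the average is
\[
O\big(T^{0.12}(T^{-1.96}T^{-1/4}+T^{-5/2})\big)=O(T^{-2.09}).
\]
The set $\{t\sim T,\ |q|\le T^{0.99}\}$ has measure $\ls T^{2.99}$, and $Z^Ig=O(T^{-2})$ on it. Thus $\|\chi_TZ^Ig\|_{L^2}=O(T^{-0.505})$. Now use \eqref{elem}, \eqref{FG} and \eqref{dil}.
\end{proof}

\subsection{Decomposition of the wave component}\label{sec-wave}
We return to the conventions of \S\ref{sec-KG}. Put $\Theta_K=\chi_K(F_0^K-\Dc_2F_0^{K/2})$. Compare both terms with those of $F^R$, for $R\sim K^\gamma$. By \eqref{diff}, \eqref{dil} and Lemma \ref{selfsim}, $\sum_S[\Theta_K]_{S,6}\ls\vep K^{-c}$. A second telescoping, over dyadic $\lambda\ge1$, gives
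\[
\chi_{K'}F_0^{K'}=\sum_{\lambda K=K'}\Dc_\lambda\Theta_K .
\]
Let $z_K=\Box^{-1}\Theta_K$, and let $u_K$ be the first component of $P^{-1}J_K$. By \eqref{tele} and Lemma \ref{duhamel},
\begin{equation}\label{uK}
u^{2T}=\sum_{K\le2T}u_K+\sum_{\lambda K\le2T}z_K(\cdot/\lambda)\quad\text{for }t\le2T,\qquad
\sup_S\big(\|u_K\|_{S,6}+\|z_K\|_{S,6}\big)\ls\vep K^{-c}.
\end{equation}
Both $u_K$ and $z_K$ are supported in $\{t\ge1,\ r\le t+3K\}$ and are free for $t\ge2K$.

\section{Conclusion of the bootstrap argument}\label{sec-end}
\subsection{Improvement of \eqref{boot}}\label{sec-improve}
Let $T/2<t_*$ and $|I|\le3$. Decompose $\chi_TZ^Iw$ by \eqref{far}, \eqref{vK} and \eqref{uK}. The terms $u_K$ are treated like the $z_K$ with $\lambda=1$. For each piece we bound the operator $\Bb(\text{piece},\cdot):X_T\to Y_T$. In (a)--(c) the same bound holds for the supremum of the piece and of its gradient, by \eqref{sup} or the Sobolev inequality.

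(a) For $w-w^{2T}$, and for $v_K$ with $K>T/4$, Lemma \ref{ext} and Proposition \ref{bil} give the bound $C\vep T^{4\eta-c}$.

(b) For $v_K$ with $K\le T/4$, Proposition \ref{freeKG} gives the bound $C\vep K^{C\eta-c}$.

(c) Consider $z_K(\cdot/\lambda)$ with $\lambda K>T/100$. For each $K$ there are $O(1)$ such $\lambda$. Apply Lemma \ref{ext} to $Z^Iz_K$ at the scale $T/\lambda\sim K$, and dilate the extension. By \eqref{dil} and Proposition \ref{bil}, the bound is $C\vep K^{4\eta-c}$.

These bounds have sum $O(\vep)$, and the corresponding operators are put into $\Mc_T$.

(d) Let $z$ be the sum of the functions $Z^I(z_K(\cdot/\lambda))$ with $\lambda K\le T/100$. Each of them, divided by $C\vep K^{-c}$, satisfies the hypotheses of Lemma \ref{freeW}. Summing, we find on $T/2\le t\le2T$ that
\[
|z|+T|\bar\del z|\ls\vep,\qquad|\del z|\le T^{-1/2}\Phi(q),\qquad\Phi\ls\vep,
\]
and, uniformly in $j$,
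\[
\|\Phi\|_{L^2(I_j)}\ls\vep\sum_KK^{-c}\sum_\lambda\min\big((2^{|j|}/\lambda)^{1/2},1,\lambda K2^{-|j|}\big)\ls\vep\sum_KK^{-c}\log(2K)\ls\vep .
\]
Substitute $\del_a=\bar\del_a-(x_a/r)\del_t$ in the null forms. This gives
\[
\Bb(\chi_Tz,W)=g\,DW+g'\,(\bar\del W,V),\qquad|g|\ls\vep/T,\quad|g'|\ls T^{-1/2}\Phi(q),
\]
with $g'$ supported in $|q|\le2T$. By \eqref{elem} the first operator has norm $O(\vep)$, and we add it to $\Mc_T$. Let $\Mc_{T,j}$ be the second operator restricted to $q\in I_j$. By \eqref{elem}, and Lemma \ref{flux} on the cones $t=q+r$,
\[
\|\Mc_{T,j}W\|_{Y_T}\ls\|\mathbf 1_{I_j}(q)\Phi(q)(\bar\del W,V)\|_{L^2}\ls\|\Phi\|_{L^2(I_j)}\|W\|_{X_T}\ls\vep\|W\|_{X_T}.
\]

So \eqref{boot} holds with $C\vep$ in place of $1$ and $\theta$. We choose $\vep_0$ so that $C\vep_0\le\frac12\min(1,\theta)$.

\subsection{Proof of Theorem \ref{thm1}}
Assumption \eqref{boot} is trivial for $t_*=1$. Suppose that it holds at $t_*$. By \eqref{boost} and the local theory, all $w^R$ with $R\le R_*$ extend to $t_*+l$, with bounded derivatives. Take the improved decomposition just constructed, and add to $\Mc_T$ the operator
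\[
\mathbf 1_{\{t_*<t\le t_*+l\}}\Big(\Bb(\chi_TZ^Iw^R,\cdot)-\Mc_T-\sum_j\Mc_{T,j}\Big).
\]
By \eqref{elem} and Lemma \ref{flux}, its norm is $O(l^{1/2})$, with a constant depending only on $R_*$ and on an upper bound for $t_*$. Its coefficient is $O(\vep)+O(l)$, because the $\Mc_{T,j}$ have disjoint supports and \S\ref{sec-improve} bounds $Z^Iw^R$ and $\del Z^Iw^R$ by $C\vep$ at time $t_*$. After decreasing $\vep_0$ by a fixed factor, \eqref{boot} therefore holds at $t_*+l$, with $l$ uniform on bounded time intervals. Hence all $w^R$ are global, and all the bounds above hold for every $R$ and $T$.

By \eqref{diff}, $(w^R,\del_tw^R)$ converges in $H^7\times H^6$, locally uniformly in time, to a solution $w$ of \eqref{forced} with $|w|+|\del w|\ls\vep$. By uniqueness it continues the local solution. The $H^8\times H^7$ regularity persists because $w$ and $\del w$ are bounded. The limit satisfies \eqref{diff} with $R'=\infty$.

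For $t\sim T$ take $R\sim T^\gamma$. By \eqref{diff}, Lemma \ref{ext} and \eqref{sup}, $|w-w^R|+|\del(w-w^R)|\ls\vep T^{-c}$. Lemmas \ref{decay} and \ref{selfsim} then give
\[
|Dw|\ls\vep t^{-c},\qquad|u-u(\cdot/\lambda)|\ls\vep t^{-c}\quad(1\le\lambda\le2).
\]
So $u(t,ty)$ converges uniformly in $y$, at the rate $\vep t^{-c}$, to a bounded continuous function $\mathcal U(y)$. Finally, \eqref{diff} and \eqref{F1} give $[(\Box+1)v]_{T,6}\ls\vep T^{-c}$. By Lemmas \ref{duhamel} and \ref{flux}, the source $\chi_T(\Box+1)v$ generates a solution of size $O(\vep T^{-c})$ in $H^7\times H^6$, which is free for $t\ge2T$. The sum of these free solutions is $v_+$.\qed

\section{Two examples of blow-up}\label{sec-blow}
We translate the initial time to $t=0$. In this section $R$ is a large real number.

\subsection{Proof of Theorem \ref{thm2}(i)}
This adapts the familiar consequence of Nirenberg's substitution at the critical regularity; see \cite{KS}. Let $u_0=v_0=v_1=0$. Let $u_1\ge0$ be the function
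\[
C_0(\log R)^{-1}R^{-1/2}(R-r)^{-1/2},
\]
cut off smoothly, at the scales $1$ and $R$ respectively, so that it is supported in $1\le R-r\le R/2$ and unchanged on $2\le R-r\le R/4$. Then $\|u_1\|_{H^k}\ls C_0(\log R)^{-1/2}$. So the weighted norm tends to $0$ as $R\to\infty$.

If the solution were global, $\psi=e^{-u}>0$ would satisfy $\Box\psi=-v^2\psi\le0$. Since $\Box^{-1}$ is positive,
\[
\psi(R,0)\le1-\int_0^R\frac{u_1(r)\,r\,dr}{\sqrt{R^2-r^2}} .
\]
The integral is $\gs C_0$. For a large absolute constant $C_0$ the right side is negative, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm2}(ii)}
If the solution is global, then $\phi=1-e^{-u}<1$ solves the linear equation $\Box\phi=v\del_t\phi$. We make $\phi$ large by parametric resonance. All times below are at most $R+\pi$.

Let $\alpha=30R^{-1}\log R$ and let $\beta>0$ be small. Let $\varphi\in C_c^\infty(\RR^2)$ be even and equal to $1$ on $[-1,1]^2$. Take
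\[
v_0=\alpha\,\varphi(x_1/R^{1+\beta},x_2/R^{1/2+\beta}),\qquad v_1=0 .
\]
The weighted norm is $O(\alpha R^{3/4+\beta+(1+\beta)\delta})$. It tends to $0$ for small $\beta$, since $\delta<1/4$. We have $|v|\ls\alpha$, because $\widehat\varphi\in L^1$. Expand $\cos(t\sqrt{1+|\xi|^2})$ in powers of $|\xi|^2$. The remainder of order $j$ is $O((R|\xi|^2)^j)$. Hence $v=\alpha\cos t+O(R^{-\infty})$ on the box $\mathcal R=\{|x_1|\le R^{1+\beta},\ |x_2|\le R^{1/2+\beta}\}$.

Take $u_0=0$ and $\widehat{u_1}=R^{-2}\sum_\pm\varphi(R(\xi_1\mp\frac12),R^{1/2}\xi_2)$. This function is real, and its weighted norm tends to $0$. Let $y(t,\xi)$ solve
\[
\ddot y+|\xi|^2y=\alpha\cos t\ \dot y,\qquad y(0)=0,\quad\dot y(0)=1,
\]
and define $\phi'$ by $\widehat{\phi'}=y\,\widehat{u_1}$. On the support of $\widehat{u_1}$ we have $|\xi|^2=\frac14+O(R^{-1})$. To first order, the map over one period $2\pi$ of the vector $Y=(y/2,\dot y)$ is
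\[
-\Big(\mathrm{Id}+\frac{\pi\alpha}2\,\mathrm{diag}(-1,1)\Big)+O(\alpha^2+R^{-1}).
\]
The error is $o(\alpha)$. So each period increases $Y_2^2-Y_1^2$ by at least $3\alpha|Y|^2$. After $j=\lfloor R/2\pi\rfloor$ periods, $Y_2^2-Y_1^2\ge(1+3\alpha)^j\ge R^{10}$. A further time $\pi$ rotates $Y$ by a right angle, up to a relative error $O(\alpha)$. Thus $|y|\ge R^5$ at $t_1=(2j+1)\pi$, and $\|\phi'(t_1)\|_{L^2}\gs R^2$.

The derivative of order $j$ of $Y$ with respect to $|\xi|^2$ is $O(R^{30+j})$. Hence a derivative of $Y\widehat{u_1}$ costs at most $R$ in $\xi_1$ and $R^{1/2}$ in $\xi_2$. It follows that $\phi'$ and $\del_t\phi'$ are $O(R^{-\infty})$ in $L^2(\RR^2\setminus\mathcal R)$. So $\Box\phi'-v\del_t\phi'=O(R^{-\infty})$ in $L^2$. Since $|v|\ls\alpha$, the energy estimate loses only a fixed power of $R$, and $\phi-\phi'=O(R^{-\infty})$ in $L^2$.

As $|\mathcal R|\le R^2$, we obtain $\sup|\phi(t_1)|\gs R$. Replacing $u_1$ by $-u_1$ if necessary, we contradict $\phi<1$.\qed

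\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001).
\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, Geom. Funct. Anal. 3 (1993).
\bibitem{CL} X. Chen, H. Lindblad, Asymptotics and scattering for wave-Klein-Gordon systems, arXiv:2301.07083.
\bibitem{Ch} X. Cheng, Global well-posedness of a two dimensional wave-Klein-Gordon system with small non-compactly supported data, arXiv:2312.00821.
\bibitem{DGL} S. Dong, Z. Guo, K. Li, Scattering for the Klein-Gordon-Zakharov system in two dimensions, arXiv:2508.07154.
\bibitem{DMY} S. Dong, Y. Ma, X. Yuan, Asymptotic behavior of 2D wave-Klein-Gordon coupled system under null condition, arXiv:2202.08139.
\bibitem{DW} S. Dong, Z. Wyatt, Two dimensional wave--Klein-Gordon equations with semilinear nonlinearities, arXiv:2011.11990.
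\bibitem{DM} S. Duan, Y. Ma, Global solutions of wave-Klein-Gordon system in two spatial dimensions with strong couplings in divergence form, arXiv:2010.08951.
\bibitem{HKO} H. Hirayama, S. Kinoshita, M. Okamoto, Sharp well-posedness for the Cauchy problem of the two dimensional quadratic nonlinear Schr\"odinger equation with angular regularity, arXiv:2209.12176.
\bibitem{IS} M. Ifrim, A. Stingo, Almost global well-posedness for quasilinear strongly coupled wave-Klein-Gordon systems in two space dimensions, arXiv:1910.12673.
\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985).
\bibitem{KS} S. Klainerman, S. Selberg, Bilinear estimates and applications to nonlinear wave equations, Commun. Contemp. Math. 4 (2002).
\bibitem{Ma} Y. Ma, Global solutions of nonlinear wave-Klein-Gordon system in two spatial dimensions: A prototype of strong coupling case, arXiv:2008.10023.
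\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Ste} J. Sterbenz, Angular regularity and Strichartz estimates for the wave equation, with an appendix by I. Rodnianski, Int. Math. Res. Not. (2005).
\bibitem{St} A. Stingo, Global existence of small amplitude solutions for a model quadratic quasi-linear coupled wave-Klein-Gordon system in two space dimension, with mildly decaying Cauchy data, arXiv:1810.10235.
\bibitem{Zh} Q. Zhang, Global solutions to quasilinear wave-Klein-Gordon systems in two space dimensions, arXiv:2312.03287.
\end{thebibliography}
\end{document}
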